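# Tapes are stochastic matrices: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi and Cioffo proved that the category of probabilistic tape diagrams over a category $\mathbf C$ is the free convex biproduct category on $\mathbf C$, and that it is isomorphic to a category of substochastic matrices. We prove this with two short lemmas. Tapes and matrices share a universal property that does not mention convex products, so they are isomorphic, and convex products can then be read off from the matrices. We also give a three-step proof of their completeness theorem for probabilistic Boolean tapes. Of the circuit axioms, it needs only the truth tables of the gates.

## 1. Previous work and what is new

Tape diagrams were introduced in [BDS], which identifies them with matrices in the biproduct case. Probabilistic tapes were introduced in [BCDD]. Earlier, Fritz [Fri] presented ordinary stochastic matrices by generators and relations. Bonchi and Cioffo proved the following two theorems.

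* **The main theorem** ([BC1], [BC3, §5]). The category $\mathbf T(\mathbf C)$ of probabilistic tapes is the free convex biproduct category on $\mathbf C$, and it is isomorphic to the matrix category $\mathbf{StMat}(\mathbf C^+)$.
* **Completeness** ([BC2], [BC3, §8]). The axioms of partial Boolean circuits, with three further axioms, are complete for tapes over those circuits.

The simplest proofs I know are those of [BC3], which streamlines [BC1]. For the main theorem, tapes are first rewritten into normal forms. These are used to prove cancellativity in three stages, and then joint monicity of the projections, which yields convex products. Separately, the tape axioms are derived from convex products. The isomorphism comes last, by comparing three adjunctions. The completeness proof also uses completeness for Boolean circuits [PTSZ], a new completeness theorem for partial Boolean circuits, and a theorem on convex products in quotients.

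**What is new.** We prove the isomorphism first. The tape axioms say exactly that there are coproducts and that arrows can be mixed (Lemma 1). This is all that is needed to interpret a matrix (Lemma 2). No rewriting of tapes, cancellativity argument or intermediate adjunction is required. The completeness proof uses none of the three auxiliary theorems.

Both results come out stronger. Theorem A gives freeness without assuming that the target has convex products, and Theorem B assumes only truth tables in place of the circuit axioms. Section 5, which the proofs do not use, characterises convex biproduct categories.

**Credit.** Lemma 1 is in the spirit of the correspondence between algebraic operations and generic effects [PP]. Its first half appears in [BC3, §3.3], where the converse is obtained only for convex biproduct categories (§3.2). Lemma 2 adapts the classical matrix construction [ML, §VIII.2]. Arguing column by column is in [Fri] and [BC1], and Step 3 of Theorem B is essentially an argument of [BC2]. All of these are proved below. The only imported results are the two classical facts in Section 2, which [BC3] also uses.

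## 2. Definitions and statement

Categories are locally small, and $f;g$ means "first $f$, then $g$".

### Convex sums

A *pointed convex algebra* (pca) is a set with an element $\star$ and binary operations $+_p$, for $0<p<1$, such that

$$(x+_q y)+_p z=x+_{pq}(y+_r z),\qquad x+_p y=y+_{1-p}x,\qquad x+_p x=x,$$

where $r=p(1-q)/(1-pq)$. Put $p\cdot x=x+_p\star$. Let $\mathcal D X$ be the pca of finitely supported functions $X\to[0,1]$ of total mass at most $1$. Write $\delta_x$ for the point mass at $x$.

**Fact 1** (barycentric calculus [Sto]). *$\mathcal DX$ is the free pca on $X$.*

Indeed, the laws let one rebracket and reorder a term and merge repeated leaves, so a term is determined by the total weight of each variable. Thus every pca has finite sums $\sum_k p_k\cdot x_k$, for $p_k\ge0$ and $\sum_k p_k\le 1$. Nested sums expand and like terms collect as usual, terms equal to $\star$ may be dropped, and homomorphisms preserve the sums.

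A category is *enriched* if its hom-sets are pcas and composition is a homomorphism in each variable. A functor is *enriched* if it is a homomorphism on hom-sets.

A *convex biproduct category* is an enriched category with finite coproducts, in which $0$ is terminal and the projections $\pi_1=[\mathrm{id},\star]$ and $\pi_2=[\star,\mathrm{id}]$ have the following property. For all $f_k:Z\to X_k$ and $p_k\ge 0$ with $p_1+p_2\le1$, there is a unique $h:Z\to X_1\oplus X_2$ with $h;\pi_k=p_k\cdot f_k$ for $k=1,2$. Morphisms of such categories are enriched functors preserving finite coproducts.

### Tapes

Consider a strict symmetric monoidal category $(\mathbf E,\oplus,0,\sigma)$ with four families of arrows

$$\nabla_X:X\oplus X\to X,\qquad ?_X:0\to X,\qquad \Delta^p_X:X\to X\oplus X\quad(0<p<1),\qquad !_X:X\to0 .$$

The *tape axioms* are the following.

* **(N)** All four families are natural in $X$.
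* **(C)** They are coherent. That is, each equals $\mathrm{id}_0$ at $X=0$, and
$$?_{X\oplus Y}={?_X}\oplus{?_Y},\qquad \nabla_{X\oplus Y}=(\mathrm{id}\oplus\sigma\oplus\mathrm{id});(\nabla_X\oplus\nabla_Y),$$
$$!_{X\oplus Y}={!_X}\oplus{!_Y},\qquad \Delta^p_{X\oplus Y}=(\Delta^p_X\oplus\Delta^p_Y);(\mathrm{id}\oplus\sigma\oplus\mathrm{id}).$$
* **(M)** $(\nabla_X,?_X)$ is a commutative monoid.
* **(P)** With $r$ as above,
$$\Delta^p;(\Delta^q\oplus\mathrm{id})=\Delta^{pq};(\mathrm{id}\oplus\Delta^r),\qquad \Delta^p;\sigma=\Delta^{1-p},\qquad \Delta^p;\nabla=\mathrm{id}.$$

The strict symmetric monoidal category $\mathbf T(\mathbf C)$ has as objects the words $U_1\oplus\dots\oplus U_n$ of objects of $\mathbf C$. It is generated by the four families and by an arrow $\eta c:U\to V$ for each $c:U\to V$ in $\mathbf C$. Its relations are the tape axioms and the functoriality of $\eta$.

By *strict coproducts* we mean chosen finite coproducts whose canonical associativity and unit isomorphisms are identities. A functor is *strict* if it preserves the chosen coproducts and their injections.

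**Fact 2** (Fox [Fox]). *A strict symmetric monoidal category with natural, coherent commutative monoids $(\nabla,?)$ is the same thing as a category with strict coproducts and the induced symmetric monoidal structure. The injections are $\iota_1=\mathrm{id}\oplus{?}$ and $\iota_2={?}\oplus\mathrm{id}$, and $[f,g]=(f\oplus g);\nabla$.*

### Matrices

The category $\mathbf M(\mathbf C)=\mathbf{StMat}(\mathbf C^+)$ has the same objects as $\mathbf T(\mathbf C)$. In [BC3], an arrow $\bigoplus_iU_i\to\bigoplus_jV_j$ is a matrix with entries $p_{ji}\cdot f_{ji}$, where $f_{ji}\in\mathcal D(\mathbf C(U_i,V_j))$ and $\sum_jp_{ji}\le1$. Only the products $p_{ji}\cdot f_{ji}$ matter. Since we may take $p_{ji}$ to be the mass of the entry, the condition says just that each column has total mass at most $1$.

So an arrow $d$ is a list of *columns*

$$d_i\in\mathcal D\Big(\coprod_j\mathbf C(U_i,V_j)\Big),$$

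and matrix multiplication reads

$$(d;e)_i=\sum_{j,c}\ \sum_{k,c'}d_i(j,c)\,e_j(k,c')\;\delta_{(k,\;c;c')},\qquad \mathrm{id}_i=\delta_{(i,\mathrm{id})}.$$

Composition is associative, since both bracketings give the same triple sum. It is bilinear, so $\mathbf M(\mathbf C)$ is enriched columnwise. An arrow out of a concatenation is a pair of lists of columns, so concatenation gives strict coproducts. The injection $\iota_j$ of the $j$th letter has the single column $\delta_{(j,\mathrm{id})}$. Write $\eta c$ also for the $1\times1$ matrix $\delta_c$. Then $\eta c;\iota_j$ has column $\delta_{(j,c)}$, and therefore

$$\iota_i;d=\sum_{j,c}d_i(j,c)\cdot(\eta c;\iota_j).\tag{1}$$

### The main theorem

**Theorem A.** *Let $\mathbf C$ be any category.*

1. *There is a strict enriched isomorphism $\mathbf T(\mathbf C)\cong\mathbf M(\mathbf C)$ that commutes with $\eta$.*
2. *$\mathbf T(\mathbf C)$ is a convex biproduct category.*
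3. *Let $\mathbf E$ be any enriched category with finite coproducts, for example a convex biproduct category. Every functor $F:\mathbf C\to\mathbf E$ extends along $\eta$ to an enriched functor $\mathbf T(\mathbf C)\to\mathbf E$ preserving finite coproducts. A natural transformation between the restrictions of two such functors extends uniquely. If $\mathbf E$ has strict coproducts, then $F$ has exactly one strict enriched extension.*

Parts 2 and 3 say that $\mathbf T$ is left adjoint to the forgetful functor from convex biproduct categories. They cover both meanings of this statement: extensions are unique among strict morphisms, and unique up to a unique compatible isomorphism among all morphisms. Nothing more can hold, because conjugation by the symmetry of one object $U\oplus U$ is a non-identity morphism $\mathbf T(\mathbf C)\to\mathbf T(\mathbf C)$ that fixes $\mathbf C$.

## 3. Proof of Theorem A

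**Lemma 1.** *On a category with strict coproducts, families $(\Delta^p,!)$ satisfying the tape axioms correspond bijectively to enrichments, by*

$$f+_pg=\Delta^p;[f,g],\qquad \star={!};{?}\tag{2}$$

*and, in the other direction,*

$$\Delta^p=\iota_1+_p\iota_2,\qquad {!}=\star.\tag{3}$$

*Proof.* Given the families, define $+_p$ and $\star$ by (2). Postcomposing the three equations (P) with $[f,g,h]$, $[g,f]$ and $f$, respectively, gives the three pca laws. Postcomposition is a homomorphism because $[f,g];h=[f;h,\ g;h]$ and ${?};h={?}$. Precomposition is a homomorphism because $\Delta^p$ and $!$ are natural. Formula (3) recovers the families, since $[\iota_1,\iota_2]=\mathrm{id}$ and $?_0=\mathrm{id}$.

Conversely, given an enrichment, define the families by (3). Then (2) holds because postcomposition is a homomorphism. The equations (P) become

$$(\iota_1+_q\iota_2)+_p\iota_3=\iota_1+_{pq}(\iota_2+_r\iota_3),\qquad \iota_2+_p\iota_1=\iota_1+_{1-p}\iota_2,\qquad \mathrm{id}+_p\mathrm{id}=\mathrm{id},$$

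which are instances of the pca laws. The family $\Delta^p$ is natural, since

$$f;\Delta^p=(f;\iota_1)+_p(f;\iota_2)=\Delta^p;(f\oplus f).$$

For its coherence, let $\kappa$ be either injection into $X\oplus Y$. After precomposition with $\kappa$, both sides of the equation for $\Delta^p_{X\oplus Y}$ equal $\Delta^p;(\kappa\oplus\kappa)$, so they agree. Initiality gives $\Delta_0^p=\mathrm{id}_0$.

Initiality also gives $\mathrm{id}_0=\star$. Hence every $f:X\to0$ equals $f;\star=\star$. So $0$ is terminal, which gives all the axioms for $!$. ∎

By (2) and (3), a strict functor preserves $\Delta^p$ and $!$ if and only if it is enriched. So Fact 2 and Lemma 1 turn the presentation of $\mathbf T(\mathbf C)$ into the following property.

> **(U)** The category is enriched and has strict coproducts, and every functor from $\mathbf C$ to an enriched category with strict coproducts has a unique strict enriched extension along $\eta$.

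We now show that $\mathbf M(\mathbf C)$ has the same property.

**Lemma 2.** *Let $\mathbf E$ be enriched with finite coproducts, and let $F:\mathbf C\to\mathbf E$ be a functor. For each word $P=\bigoplus_iU_i$ choose a coproduct $(\kappa_i:FU_i\to\hat FP)_i$, taking $\kappa_1=\mathrm{id}$ for one-letter words. Then $P\mapsto\hat FP$ extends uniquely to an enriched functor $\hat F:\mathbf M(\mathbf C)\to\mathbf E$ with $\hat F\eta=F$ and $\hat F\iota_i=\kappa_i$. This functor preserves finite coproducts.*

*Proof.* By (1) we must have

$$\kappa_i;\hat Fd=\sum_{j,c}d_i(j,c)\cdot(Fc;\kappa_j),\tag{4}$$

and this defines $\hat Fd$, because the $\kappa_i$ form a coproduct. The right side is a pca homomorphism in $d$, hence so is $\hat Fd$. Taking point masses gives $\hat F\,\mathrm{id}=\mathrm{id}$, $\hat F\eta c=Fc$ and $\hat F\iota_i=\kappa_i$. Using (4) twice,

$$\kappa_i;\hat Fd;\hat Fe=\sum_{j,c}\ \sum_{k,c'}d_i(j,c)\,e_j(k,c')\cdot\big(F(c;c');\kappa_k\big)=\kappa_i;\hat F(d;e).$$

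So $\hat F$ is a functor. It preserves the decomposition of each word as the coproduct of its letters, and hence all finite coproducts. ∎

**Proof of part 1.** Suppose $\mathbf E$ has strict coproducts. Using these as the choice in Lemma 2 makes $\hat F$ strict, and strictness forces this choice. So $\mathbf M(\mathbf C)$ satisfies (U), as $\mathbf T(\mathbf C)$ does. Property (U) then gives strict enriched functors in both directions that commute with $\eta$. By its uniqueness clause, both composites are identities.

We may therefore prove parts 2 and 3 for $\mathbf M(\mathbf C)$.

**Proof of part 2.** The empty word is terminal, since $\mathcal D\emptyset$ is a point. The arrow $h=p_1\cdot(f_1;\iota_1)+p_2\cdot(f_2;\iota_2)$ satisfies $h;\pi_k=p_k\cdot f_k$. It is the only such arrow, because for any matrix $h$, the matrices $h;\pi_1$ and $h;\pi_2$ are its upper and lower blocks.

**Proof of part 3.** Existence is Lemma 2, and the strict statement is (U). Let $G,H$ be enriched functors preserving finite coproducts, and let $\alpha:G\eta\Rightarrow H\eta$. An extension of $\alpha$ must satisfy $G\iota_i;\alpha_P=\alpha_{U_i};H\iota_i$, and this defines $\alpha_P$. It is natural, since for $d:P\to Q$ formula (1) gives

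$$G\iota_i;Gd;\alpha_Q=\sum_{j,c}d_i(j,c)\cdot(G\eta c;\alpha_{V_j};H\iota_j)=\alpha_{U_i};H\iota_i;Hd=G\iota_i;\alpha_P;Hd.\qquad∎$$

## 4. Completeness for probabilistic Boolean tapes

Let $(\mathbf{Circ},\otimes,I)$ be the free strict symmetric monoidal category on one object $A$ and the gates

$$\wedge,\ \mu:A^2\to A,\qquad \neg:A\to A,\qquad 1:I\to A,\qquad \mathrm{copy}:A\to A^2,\qquad \mathrm{del}:A\to I.$$

A circuit $c:A^n\to A^m$ denotes a partial function $x\mapsto c(x)$ from $\{0,1\}^n$ to $\{0,1\}^m$. The gate $\mu$ ("cocopy") returns the common value of its inputs, and is undefined if they differ. The other gates have their usual meaning.

The constant $0$ is the circuit $1;\neg$. We identify a bit string $x$ with the circuit $x_1\otimes\dots\otimes x_n:I\to A^n$. Let $\bot=(0\otimes1);\mu$. For a bit $b$, let $\tau_b:A\to I$ be a circuit defined exactly on $b$; its particular form plays no role.

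We work in $\mathbf T(\mathbf{Circ})$, omit $\eta$, and write $t_i$ for the columns that Theorem A assigns to a tape $t$. The semantics $[\![-]\!]$ is the enriched functor to sets and subprobability kernels that sends $\bigoplus_iA^{n_i}$ to $\coprod_i\{0,1\}^{n_i}$, injections to injections, and circuits to their partial functions. By (1),

$$[\![t]\!](j,y\mid i,x)=\sum_{c\,:\,c(x)=y}t_i(j,c).\tag{5}$$

By (U), the functor $c\mapsto\mathrm{id}_{A^k}\otimes c\otimes\mathrm{id}_{A^l}$ extends to a strict enriched endofunctor of $\mathbf T(\mathbf{Circ})$, called *whiskering*. The tensor product of tapes is defined through whiskering [BC3, §6], so that a tape $t:A^n\to A^m$ is sent to $\mathrm{id}_{A^k}\otimes t\otimes\mathrm{id}_{A^l}$.

**Theorem B.** *Let $\approx$ be a congruence for $;$ and $\oplus$ on $\mathbf T(\mathbf{Circ})$ that is closed under whiskering of tapes $A^n\to A^m$ and satisfies:*

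* **(T0)** *for each gate $g$ and input $x$, we have $x;g\approx g(x)$ if $g(x)$ is defined, and $x;g\approx\bot$ otherwise;*
* **(T1)** $\bot\approx\star$;
* **(T2)** $\frac12\cdot\mathrm{id}_A\approx(\tau_1;1)+_{1/2}(\tau_0;0)$;
* **(T3)** *if $p\cdot s\approx p\cdot t$ with $0<p<1$, then $s\approx t$.*

*If $s$ and $t$ are parallel tapes with $[\![s]\!]=[\![t]\!]$, then $s\approx t$.*

*Proof.* Copairings and convex sums are built with $;$ and $\oplus$, so $\approx$ respects them.

*Step 1: evaluating a circuit.* We claim that $x;c\approx c(x)$ if $c(x)$ is defined, and $x;c\approx\star$ otherwise. The claim holds for identities and is preserved by composition, since $\star;c'=\star$. So let $c=\mathrm{id}\otimes g\otimes\mathrm{id}$, where $g$ is a gate or the swap of two wires. Split the input accordingly as $u\otimes v\otimes w$. Then

$$(u\otimes v\otimes w);c=(v;g);(u\otimes\mathrm{id}\otimes w).$$

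For a gate, apply (T0) and (T1). For the swap, apply its naturality.

*Step 2: evaluating a tape.* Let $x$ be a bit string for the $i$th summand of the domain. By (1), Step 1 and (5),

$$x;\iota_i;t=\sum_{j,c}t_i(j,c)\cdot(x;c;\iota_j)\approx\sum_{j,y}[\![t]\!](j,y\mid i,x)\cdot(y;\iota_j).$$

The same holds for $s$. Hence $x;\iota_i;s\approx x;\iota_i;t$.

*Step 3: removing the input.* Let the $i$th summand be $A^n$. Whisker (T2) onto each of its $n$ wires, compose the $n$ relations, and expand. With $\tau_x=\tau_{x_1}\otimes\dots\otimes\tau_{x_n}$, this gives

$$2^{-n}\cdot\mathrm{id}_{A^n}\approx\sum_{x\in\{0,1\}^n}2^{-n}\cdot(\tau_x;x).$$

By Step 2,

$$2^{-n}\cdot(\iota_i;s)\approx\sum_x2^{-n}\cdot(\tau_x;x;\iota_i;s)\approx\sum_x2^{-n}\cdot(\tau_x;x;\iota_i;t)\approx2^{-n}\cdot(\iota_i;t).$$

So $\iota_i;s\approx\iota_i;t$, using (T3) if $n>0$. Copairing over $i$ gives $s\approx t$. ∎

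**Corollary** (the completeness theorem of [BC2, BC3]). *Let $\sim$ be the least congruence for $;$, $\oplus$ and $\otimes$ that contains the axioms of partial Boolean circuits [BC3, §7] and satisfies (T1)–(T3). Then $[\![s]\!]=[\![t]\!]$ implies $s\sim t$.*

*Proof.* We only have to derive (T0) from the circuit axioms.

* For $\mathrm{copy}$ and $\mathrm{del}$, use their naturality with respect to $1$ and $\neg$.
* For $\neg$, use the definition of $0$ and double negation.
* For $\wedge$, use the unit laws if some input is $1$, and idempotence $\mathrm{copy};\wedge=\mathrm{id}$ on the input $00$.
* For $\mu$, use idempotence $\mathrm{copy};\mu=\mathrm{id}$ on equal inputs. On unequal inputs, use the definition of $\bot$ and the commutativity of $\mu$. ∎

The corollary is unchanged if (T1) is stated with another undefined circuit $\bot':I\to A$. Indeed, axiom (P6) of [BC3], evaluated at $01$, gives $\bot\sim\varepsilon\otimes0$ with $\varepsilon=0;\tau_1$. Associativity of $\mu$ at $011$, followed by $\mathrm{del}$, gives $\varepsilon\otimes\varepsilon\sim\varepsilon$. Evaluating $\bot'$ gate by gate then gives $\bot'\sim\varepsilon\otimes b$ for a bit $b$. So $\bot\sim\bot';\mathrm{del};0\sim\star$.

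Probabilistic Boolean circuits [PTSZ] are encoded as tapes by replacing a coin of bias $p$ with $1+_p0$, which preserves their semantics [BCDD, Example 30]. So two such circuits with the same semantics have provably equal encodings.

## 5. Complement: convex biproducts and cancellativity

Call an enriched category *cancellative* if $p\cdot f=p\cdot g$ implies $f=g$ for $0<p<1$.

**Proposition C.** *For an enriched category with finite coproducts, the following are equivalent:*

* *(a) it is a convex biproduct category;*
* *(b) it is cancellative;*
* *(c) the projections $\pi_1,\pi_2$ are always jointly monic.*

*Proof.* (a)⇒(b). Suppose $\frac12\cdot f=\frac12\cdot g$. The arrows $f;(\iota_1+_{1/2}\iota_2)$ and $g;(\iota_1+_{1/2}\iota_2)$ have both projections equal to $\frac12\cdot f$, so they coincide. Postcomposing with $\nabla$ gives $f=g$. For general $p$, choose $k$ with $2^{-k}\le p$, multiply by $2^{-k}/p$, and cancel $\frac12$ a total of $k$ times.

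(b)⇒(c). Precomposing with the injections shows that $\frac12\cdot\mathrm{id}=(\pi_1;\iota_1)+_{1/2}(\pi_2;\iota_2)$. So $h;\pi_1$ and $h;\pi_2$ determine $\frac12\cdot h$, and hence $h$.

(c)⇒(a). The object $0$ is terminal as in Lemma 1. The arrow $p_1\cdot(f_1;\iota_1)+p_2\cdot(f_2;\iota_2)$ has the required projections, and it is unique by (c). ∎

The implication (c)⇒(a) is in [BC3, §3.3]. The proposition corrects the remark made there that its converse fails.

The same computation shows that the construction $\mathbf{StMat}(\mathbf B)$ of [BC3, §4] requires the enriched category $\mathbf B$ to be cancellative. If $\frac12\cdot f=\frac12\cdot g$, the columns $(\frac12\cdot f,\frac12\cdot f)^{\mathsf T}$ and $(\frac12\cdot g,\frac12\cdot g)^{\mathsf T}$ are identified, while their composites with $\nabla$ are $f$ and $g$. This does not affect the main theorem, since the hom-sets $\mathcal D(\mathbf C(U,V))$ of $\mathbf C^+$ are cancellative.

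## References

* **[BC1]** F. Bonchi, C. J. Cioffo. Tapes as stochastic matrices of string diagrams. *FoSSaCS 2026*, 88–109. arXiv:2601.01472.
* **[BC2]** F. Bonchi, C. J. Cioffo. Completeness for probabilistic Boolean tapes. *CONCUR 2026*, LIPIcs 391, 21:1–21:23. arXiv:2606.19017.
* **[BC3]** F. Bonchi, C. J. Cioffo. Convex biproducts, stochastic matrices and tape diagrams. arXiv:2607.24212, 2026.
* **[BCDD]** F. Bonchi, C. J. Cioffo, A. Di Giorgio, E. Di Lavore. Tape diagrams for monoidal monads. *CALCO 2025*, LIPIcs 342, 11:1–11:24.
* **[BDS]** F. Bonchi, A. Di Giorgio, A. Santamaria. Deconstructing the calculus of relations with tape diagrams. *Proc. ACM Program. Lang.* 7 (POPL), 2023, 1864–1894.
* **[Fox]** T. Fox. Coalgebras and cartesian categories. *Comm. Algebra* 4 (1976), 665–667.
* **[Fri]** T. Fritz. A presentation of the category of stochastic matrices. arXiv:0902.2554, 2009.
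* **[ML]** S. Mac Lane. *Categories for the Working Mathematician*, 2nd ed. Springer.
* **[PP]** G. Plotkin, J. Power. Algebraic operations and generic effects. *Appl. Categ. Structures* 11 (2003), 69–94.
* **[PTSZ]** R. Piedeleu, M. Torres-Ruiz, A. Silva, F. Zanasi. A complete axiomatisation of equivalence for discrete probabilistic programming. *ESOP 2025*, LNCS 15695, 202–229.
* **[Sto]** M. H. Stone. Postulates for the barycentric calculus. *Ann. Mat. Pura Appl.* 29 (1949), 25–30.
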